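# Sharp Convergence Rates of Entropy-Based Moment Closures for Radiative Transfer with Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entropy-based moment closure $M_N$ for the radiative transfer equation as the order $N$ tends to infinity. We prove convergence for all initial data of finite entropy and all bounded media. If the data are bounded and their square roots have Besov smoothness $r\le2$, the error in Hellinger distance is $O(N^{-r})$, with no lower bound on the intensity or the cross sections. This gives order $1/2$ for data of bounded variation and order $3/2$ for smooth nonnegative data. Both orders are optimal. In particular, a quadratic zero of the intensity destroys the spectral accuracy that the closure has for positive solutions.

## 1. Introduction

Radiation moving through matter is described by a kinetic equation. The cost of resolving its angular variable has made moment methods a standard tool in astrophysics, reactor physics and radiotherapy. We consider the radiative transfer equation
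$$
\partial_t f+v\cdot\nabla_x f+\sigma f=G[f],\qquad G[f]=\sigma_s\mathcal Sf+q,\qquad f(0)=f_0, \tag{1.1}
$$
for $t\in[0,T]$, $x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $v\in\mathbb S^{d-1}$, $d\ge2$. Here $\mathcal S$ is the scattering operator, $q$ is a source, and $\sigma=\sigma_s+\sigma_a$ is the sum of the scattering and absorption cross sections. A moment method keeps the angular moments of degree at most $N$ and reconstructs the intensity from them. The $M_N$ closure [10, 16, 19] chooses the reconstruction that minimizes the entropy $\int (f\log f-f)\,dv$. The resulting system has three attractive properties:

- (P1) the reconstructed intensity is nonnegative;
- (P2) the system is symmetric hyperbolic;
- (P3) it satisfies the entropy law of (1.1).

These properties do not say whether the closure approximates (1.1). For linear closures, such as the spherical harmonics method $P_N$ and its filtered version, convergence rates are known [6, 11], and consistency estimates are available for a positive modification [15]. The $M_N$ system is nonlinear, and its computed solutions contain shocks [13]. Alldredge, Frank and Giesselmann [2] used relative entropy to compare it with a regularized system at fixed $N$, assuming a Lipschitz solution that stays away from the boundary of the realizable set. Related closures are studied in [1]. We know of no convergence theorem for the $M_N$ approximation of (1.1) as $N\to\infty$.

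Even for the reconstruction of a single function, the classical rates [3, 4] require its logarithm to be regular. This excludes beams, shadows and voids, which are the situations where (P1) matters most.

In this paper we prove convergence and determine the rate in the presence of vacuum and discontinuous media. The estimates hold for every entropy solution of the $M_N$ system. They also hold for the associated transport–projection scheme, uniformly in the time step. The proof uses the relative entropy method [8, 18] with a comparison function of the form $\exp(\text{polynomial})$. The main difficulty is that the logarithm of the exact solution is singular near vacuum. We therefore construct a nearby positive solution that varies slowly on the scale $1/N$, and control the error of projecting its logarithm by a dissipation produced by the gain term.

Section 2 states the results. Section 3 proves the error estimates, Section 4 gives examples showing that they are optimal, and Section 5 concludes.

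## 2. Main results

We first fix the notation and describe the approximations to which the estimates apply.

### 2.1. Brief review of the entropy closure

Let $Z=\mathbb T^d\times\mathbb S^{d-1}$, with normalized measure. Integrals and $L^p$ norms without a specified domain are over $Z$. The mean over the sphere is $\langle\cdot\rangle$, and $\mathcal P_N$ is the space of polynomials in $v$ of degree at most $N$. We write
$$
D=\partial_t+v\cdot\nabla_x,\qquad \eta(g)=\int(g\log g-g).
$$
Throughout, $\sigma_s(x)$, $\sigma_a(x)$ and $q(x,v)$ are bounded, measurable and nonnegative, and $f_0\ge0$ satisfies $f_0\log f_0\in L^1$. We call these four functions the *data*. The scattering operator is $\mathcal Sy(v)=\langle k(v\cdot w)y(w)\rangle_w$, where $k\ge0$ and $\mathcal S1=1$.

For a nonzero integrable $y\ge0$ on the sphere, there is a unique $\mathcal M_Ny\in\exp(\mathcal P_N)$ with the same moments of degree at most $N$. It minimizes $\langle y\log y-y\rangle$ among nonnegative functions with these moments [14]. We set $\mathcal M_N0=0$. The $M_N$ system is
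$$
\partial_t\langle\pi g\rangle+\nabla_x\cdot\langle v\pi g\rangle=\langle\pi(G[g]-\sigma g)\rangle\quad\forall\pi\in\mathcal P_N,\qquad g=\mathcal M_Ng,\qquad g(0)=\mathcal M_Nf_0. \tag{2.1}
$$
An *entropy solution* is a weak solution with $g\log g\in L^\infty(0,T;L^1)$ that satisfies, in the weak sense including the initial value,
$$
\partial_t\langle g\log g-g\rangle+\nabla_x\cdot\langle v(g\log g-g)\rangle\le\langle(G[g]-\sigma g)\log g\rangle .
$$

The *transport–projection scheme* is a kinetic scheme in the sense of [20]. Given any times $0=t_0<t_1<\dots<t_n=T$, it replaces $g$ by $\mathcal M_Ng$ at each $t_i$ and solves (1.1) exactly in between.

Our analysis uses only two features of these approximations. We call $g\ge0$, with $g\log g\in L^\infty(0,T;L^1)$, *$N$-admissible* if the following hold.

- (H1) For every $\varphi\in C^1([0,T]\times Z)$ with $\varphi(t,x,\cdot)\in\mathcal P_N$, and for almost every $t$,
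$$\int g(t)\varphi(t)-\int f_0\varphi(0)=\int_0^t\!\!\int\big[gD\varphi+(G[g]-\sigma g)\varphi\big].$$
- (H2) For almost every $t$,
$$\eta(g(t))-\eta(f_0)\le\int_0^t\!\!\int(G[g]-\sigma g)\log g .$$

Since $a\log^+b\le a\log^+a+b$, the positive part of the last integrand is integrable. Hence (H2) is meaningful, and it forces the whole integrand to be integrable.

**Lemma 2.1.** *The exact solution $f$, every entropy solution of (2.1), and every solution of the transport–projection scheme are $N$-admissible.*

*Proof.* For entropy solutions, integrate in $x$ and use $\eta(\mathcal M_Nf_0)\le\eta(f_0)$.

Transport, attenuation and $\mathcal S$ are bounded on the Orlicz space $L\log L$, so $f\log f\in L^\infty(0,T;L^1)$. Property (H1) is the weak form of (1.1). Let $\beta(0)=0$, and let $\beta'$ be the logarithm truncated to $[-n,n]$. The chain rule along characteristics gives
$$\int\beta(f(t))-\int\beta(f_0)=\int_0^t\!\!\int(G[f]-\sigma f)\beta'(f).$$
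Let $n\to\infty$, using monotone convergence for the positive and negative parts of $G[f]\beta'(f)$ and dominated convergence elsewhere. This gives (H2) with equality.

For the scheme, apply this argument on each subinterval. The projections preserve the moments and do not increase $\eta$. ∎

### 2.2. Main results

We measure the error in the Hellinger distance, and put
$$
\mathcal E_N=\sup_{g\ N\text{-admissible}}\ \operatorname*{ess\,sup}_{0<t<T}\big\|\sqrt{g(t)}-\sqrt{f(t)}\big\|_2 .
$$
Taking $\varphi=1$ in (H1) gives $\int g(t)\le\int f_0+T\int q$. Thus $\mathcal E_N$ is bounded, and $\|g(t)-f(t)\|_1\le C\mathcal E_N$ by the Cauchy–Schwarz inequality.

The first result needs no regularity.

**Theorem 2.2.** *For all data as in Section 2.1, $\mathcal E_N\to0$ as $N\to\infty$.*

To obtain a rate, let $\Delta$ be the Laplace–Beltrami operator of $Z$. For $0<r\le2$, let $[u]_r$ be the infimum of all $M$ such that, for every $\delta\in(0,1]$, one can write
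$$
u=u_1+u_2,\qquad\|u_1\|_2\le M\delta^r,\qquad\|\Delta u_2\|_2\le M\delta^{r-2}.
$$
Finiteness of $[u]_r$ means $u\in B^r_{2,\infty}(Z)$ if $r<2$, and $u\in H^2(Z)$ if $r=2$. In particular, $[u]_r<\infty$ for $u\in H^r(Z)$. Our main result is the following.

**Theorem 2.3.** *Let $0<r\le2$. Suppose that $\|a\|_\infty+[\sqrt a\,]_r\le M$ for each $a\in\{f_0,\sigma_s,\sigma_a,q\}$. Then*
$$\mathcal E_N\le CN^{-r},$$
*where $C$ depends only on $d$, $r$, $T$ and $M$.*

Each datum may vanish on an arbitrary set, and nothing is assumed about the regularity of the $M_N$ solution. The next lemma, proved in Appendix A, translates the hypothesis into familiar terms.

**Lemma 2.4.** *Let $a\ge0$. If $a\in BV(Z)$, then $[\sqrt a\,]_{1/2}<\infty$. If $a\in C^s(Z)$ with $0<s\le3$, then $[\sqrt a\,]_{s/2}<\infty$. The bounds depend only on $d$, $s$ and the respective norm of $a$.*

**Corollary 2.5.** *If the data are bounded and of bounded variation, then $\mathcal E_N\le CN^{-1/2}$. If they belong to $C^s$, $s>0$, then $\mathcal E_N\le CN^{-\min(s,3)/2}$.*

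The first case includes piecewise constant media with Lipschitz interfaces and void regions. When the intensity has a positive lower bound, the order is limited only by the smoothness of the data.

**Theorem 2.6.** *Let $s\ge1$ be an integer. If the data belong to $C^s$ and $f_0\ge c_0>0$, then $\mathcal E_N\le CN^{-s}$, where $C$ depends only on $d$, $s$, $T$, $c_0$ and the $C^s$ norms of the data.*

The last theorem shows that none of these rates can be improved.

**Theorem 2.7.** *Let $\sigma_s=\sigma_a=0$ and $q=0$.*

*(i) If $f_0=v_2^2$, then every $g$ with $g=\mathcal M_Ng$ satisfies $\|\sqrt{g(t)}-\sqrt{f(t)}\|_2\ge cN^{-3/2}$ for all $t$, where $c=c(d)>0$.*

*(ii) Consider any one of the estimates in Theorem 2.3, Theorem 2.6, or Corollary 2.5 (with $s\le3$). There are initial data $f_0^N$, satisfying its hypotheses uniformly in $N$, for which a classical solution of (2.1) attains the estimate up to a constant factor.*

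Thus the worst-case order of $M_N$ for smooth nonnegative data is exactly $3/2$. By contrast, $P_N$ reproduces the solution in (i) exactly for $N\ge2$.

*Remark.* If $\sigma=q=0$ and $f_0=y(v)$, then $\mathcal M_Ny$ is a stationary solution of (2.1). The results above therefore include sharp rates for the maximum entropy reconstruction of a density with zeros.

## 3. Proofs of the error estimates

We prove Theorem 2.6 first, since its tools are needed for the other two estimates.

### 3.1. Proof of Theorem 2.6

For $a,b\ge0$, let $h(a|b)=a\log(a/b)-a+b$, with $h(0|0)=0$ and $h(a|0)=\infty$ for $a>0$. Put $H(a|b)=\int h(a|b)$. The function $h$ is jointly convex and homogeneous of degree one. It is therefore subadditive, and $H(\mathcal Sa|\mathcal Sb)\le H(a|b)$. We also use the standard inequalities
$$
(\sqrt a-\sqrt b)^2\le h(a|b),\qquad (a-b)y\le h(a|b)+b(e^y-1-y)\quad(y\in\mathbb R). \tag{3.1}
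$$

**Lemma 3.1.** *Let $A=e^\varphi$, with $\varphi$ as in (H1). Suppose that*
$$DA+\sigma A=\hat B+\omega A$$
*for bounded functions $\hat B\ge0$ and $\omega$. Then every $N$-admissible $g$ satisfies, for almost every $t$,*
$$
H(g|A)(t)\le H(f_0|A(0))+\int_0^t\Big[H(G[g]\,|\,\hat B)+H(g|A)+\int A(e^{-\omega}-1+\omega)\Big]. \tag{3.2}
$$

*Proof.* We have $H(g|A)=\eta(g)-\int g\varphi+\int A$ and $\frac{d}{dt}\int A=\int AD\varphi$. Put $U=g/A$. By (H1) and (H2), $H(g|A)(t)-H(f_0|A(0))$ is at most the integral over $(0,t)\times Z$ of
$$
(G[g]-\sigma g)\log U-(g-A)D\varphi=\big[G[g]\log U-\hat B(U-1)\big]-\sigma h(g|A)-\omega(g-A).
$$
Maximizing over $U\ge0$ bounds the bracket by $h(G[g]\,|\,\hat B)$. The second term is nonpositive, and (3.1) bounds the third. ∎

Next we recall the smoothed projection on the sphere [9, Section 2.6]; for $d=2$ it is a smooth de la Vallée Poussin mean. Let $\varrho$ denote geodesic distance. For $N\ge4$, there is an operator $Py(v)=\langle\Pi(v\cdot w)y(w)\rangle_w$ with range in $\mathcal P_N$ that reproduces $\mathcal P_{\lfloor N/2\rfloor}$ and satisfies
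$$
|\Pi(v\cdot w)|\le C_nN^{d-1}\big(1+N\varrho(v,w)\big)^{-n}\qquad\text{for every }n. \tag{3.3}
$$
In particular, $P$ is uniformly bounded on $L^\infty$. For a function $\psi(t,x,v)$,
$$
DP\psi=PD\psi+[D,P]\psi,\qquad [D,P]\psi(v)=\big\langle\Pi(v\cdot w)\,(v-w)\cdot\nabla_x\psi(w)\big\rangle_w. \tag{3.4}
$$
Since $\mathcal E_N$ is bounded, it suffices to treat large $N$ in all the proofs.

*Proof of Theorem 2.6.* The operator $\mathcal S$ commutes with rotations and translations, so it is bounded on $C^s(Z)$. Duhamel's formula shows that $f$ is $C^1$, bounded in $C^s(Z)$, and bounded below by $c_0e^{-T\|\sigma\|_\infty}$. Hence $\psi=\log f$ and $D\psi=G[f]/f-\sigma$ are bounded in $C^s(Z)$.

Jackson's theorem [9, Chapter 4] says that a $C^s$ function on the sphere is within $Cn^{-s}$ of $\mathcal P_n$ in the maximum norm. Therefore $(I-P)\psi$ and $(I-P)D\psi$ are $O(N^{-s})$.

The integral operator acting on $\nabla_x\psi$ in (3.4) annihilates polynomials of degree less than $\lfloor N/2\rfloor$. By (3.3), its norm on $L^\infty$ is $O(1/N)$. Since $\nabla_x\psi$ is bounded in $C^{s-1}$, we get $[D,P]\psi=O(N^{-s})$. Thus $A=\exp(P\psi)$ satisfies
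$$
\|A-f\|_\infty\le CN^{-s},\qquad DA+\sigma A=G[A]+\omega A,\qquad\|\omega\|_\infty\le CN^{-s}. \tag{3.5}
$$
Subadditivity gives $H(G[g]\,|\,G[A])\le\|\sigma_s\|_\infty H(g|A)$. Lemma 3.1 and Gronwall's inequality yield $H(g|A)\le CN^{-2s}$. The conclusion follows from (3.1) and (3.5). ∎

### 3.2. Proof of Theorem 2.2

Relative entropy does not satisfy a triangle inequality, so we need a substitute. Fix $\theta\in(0,1]$. For $a\ge0$ and $b>0$, define
$$
j(a|b)=(\sqrt a-\sqrt b)^2\max(1,a/b)^\theta,\qquad J(a|b)=\int j(a|b).
$$
The function $j$ is homogeneous of degree one, and $j(a|b)\le(a-b)^2/b$.

**Lemma 3.2.** *There is a constant $C_\theta$ such that, for $a,b\ge0$ and $c>0$,*
$$
h(a|c)\le C_\theta\big(h(a|b)+j(b|c)\big). \tag{3.6}
$$
*Consequently, for positive bounded functions $A$, $\sigma_s'(x)$ and $q'$,*
$$
H(G[g]\,|\,\sigma_s'\mathcal SA+q')\le C_\theta\big(\|\sigma_s\|_\infty H(g|A)+\|A\|_\infty J(\sigma_s|\sigma_s')+J(q|q')\big). \tag{3.7}
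$$

*Proof.* The case $b=0$ is immediate. Otherwise, put $s=b/c$ and write
$$h(a|c)=h(a|b)+h(b|c)+(a-b)\log s.$$
Apply (3.1) with $y=\theta\log s$. It remains to bound $h(s|1)$ and $s(s^\theta-1-\theta\log s)$ by a multiple of $j(s|1)$. Both functions are bounded near $s=0$, vanish to second order at $s=1$, and are $O(s^{1+\theta})$ at infinity. This proves (3.6).

For (3.7), first use subadditivity. Then apply (3.6) with $(a,b,c)=(\sigma_s\mathcal Sg,\sigma_s\mathcal SA,\sigma_s'\mathcal SA)$ and with $(a,b,c)=(q,q,q')$. ∎

*Proof of Theorem 2.2.* Take $\theta=1$ and $\epsilon\in(0,1)$. Let $f_0'$ be a mollification of $f_0$, increased by $\epsilon$. Since $\log f_0'\ge\log\epsilon$, Fatou's lemma shows that the mollification can be chosen with $H(f_0|f_0')\le2\epsilon$. Put
$$M'=\|f_0'\|_\infty+T(\|q\|_\infty+1)+1.$$

For each $a\in\{\sigma_s,\sigma_a,q\}$, mollify and add a small constant. This gives a smooth $a'$ with
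$$0<a'\le\|a\|_\infty+1,\qquad J(a|a')+\|a-a'\|_2^2\le\epsilon/M'.$$
The solution $F$ of (1.1) with the primed data is smooth in $(x,v)$ and positive. The maximum principle gives $F\le M'-1$.

By (3.5), the function $A=\exp(P\log F)$ tends uniformly to $F$, and
$$
DA+\sigma A=\sigma_s'\mathcal SA+q'+(\omega_N+\sigma-\sigma_s'-\sigma_a')A,\qquad\|\omega_N\|_\infty\to0 .
$$
Lemma 3.1, (3.7) and Gronwall's inequality give $H(g|A)\le C\epsilon+o(1)$ as $N\to\infty$. This holds uniformly over admissible $g$, with $C$ independent of $\epsilon$. Since $f$ is admissible too, (3.1) gives $\limsup_N\mathcal E_N\le C\sqrt\epsilon$. ∎

### 3.3. Proof of Theorem 2.3

We regularize the data at a scale $\delta$, construct a comparison function from them, and then project its logarithm. All constants in this subsection are independent of $\delta\in(0,1]$ and $N$.

Let $X_\alpha$ run over the vector fields $\partial_{x_i}$ and $v_i\partial_{v_j}-v_j\partial_{v_i}$, $i<j$. Write $\nabla A=(X_\alpha A)$ and $\nabla^2A=(X_\alpha X_\beta A)$. These fields are skew-adjoint and commute with $\mathcal S$ and with $\Delta=\sum X_\alpha^2$. It follows that $\|\nabla^2w\|_2=\|\Delta w\|_2$. Every unit-speed geodesic is an orbit of a field $\sum c_\alpha X_\alpha$ with constant coefficients satisfying $\sum c_\alpha^2=1$. Hence $|\nabla A|$ and $|\nabla^2A|$ bound the first two derivatives of $A$ along such geodesics.

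For smooth $A>0$, define
$$
\Theta_A=1+\frac{|\nabla A|^4}{A^4}+\frac{|\nabla^2A|^2}{A^2},\qquad E(A)=\int A\Theta_A .
$$

**Lemma 3.3.** *For smooth positive $A$, $B$ and $w$,*
$$
E(A+B)\le E(A)+E(B),\qquad E(\mathcal SA)\le E(A),\qquad E(AB)\le C\big(\|A\|_\infty E(B)+\|B\|_\infty E(A)\big),
$$
$$
C^{-1}E(w^2)\le\|w\|_2^2+\|\Delta w\|_2^2\le CE(w^2).
$$

*Proof.* The integrand $A\Theta_A$ is convex and homogeneous of degree one in $(A,\nabla A,\nabla^2A)$. This gives the first inequality, and Jensen's inequality gives the second. The third follows from $\Theta_{AB}\le C(\Theta_A+\Theta_B)$.

By the chain rule, $E(w^2)$ is comparable to $\int(w^2+|\nabla^2w|^2+|\nabla w|^4/w^2)$. The last term is controlled by the Lions–Villani inequality [17]. Indeed, for each field $X=X_\alpha$, integration by parts gives
$$
\int\frac{(Xw)^4}{w^2}=3\int\frac{(Xw)^2X^2w}{w},\qquad\text{so}\qquad\int\frac{(Xw)^4}{w^2}\le9\|X^2w\|_2^2 . \qquad ∎
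$$

Put $\ell=4(d+1)$. We call a smooth $A>0$ *$\delta$-regular* if
$$
A(z')\le C\big(1+\varrho(z,z')/\delta\big)^{\ell}A(z)\quad(z,z'\in Z),\qquad\delta|\nabla A|+\delta^2|\nabla^2A|\le CA .
$$
In particular, $\Theta_A\le C\delta^{-4}$.

Embed $Z$ in $\mathbb R^{3d}$ as a product of circles and a sphere. Let $K_\delta$ be the integral operator with kernel
$$
K_\delta(z,z')=c_\delta\big(1+|z-z'|^2/\delta^2\big)^{-(d+1)},
$$
normalized so that $K_\delta1=1$. The kernel is symmetric and invariant under translations and rotations. Since $\dim Z=2d-1$, the constant $c_\delta$ is comparable to $\delta^{1-2d}$, and the second moment of the kernel is $O(\delta^2)$. Moreover, $K_{\delta/2}\le\Lambda K_\delta$ pointwise for some $\Lambda=\Lambda(d)\ge2$. From now on, fix $\theta\in(0,1]$ with $\Lambda^\theta<2^r$.

We regularize a function $a\ge0$ by
$$
R_\delta a=\big(K_\delta\sqrt a+\delta^2\big)^2 .
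$$
Functions of $x$ alone remain functions of $x$ alone. A small shift toward the constant state is also used in [7] to estimate entropy differences near zero. Here the algebraic tails of the kernel supply an additional lower bound, adapted to the local size of $a$.

**Lemma 3.4.** *For bounded $a\ge0$, the function $R_\delta a$ is $\delta$-regular, and $\delta^4\le R_\delta a\le2\|a\|_\infty+2$. For $s\in\{r,2\}$,*
$$
E(R_\delta a)\le C\big(\delta^{2s-4}[\sqrt a\,]_s^2+\|a\|_1+1\big),\qquad J(a|R_\delta a)\le C\delta^{2s}\big(1+[\sqrt a\,]_s^2\big).
$$

*Proof.* Direct calculation gives
$$
\delta|\nabla K_\delta|+\delta^2|\nabla^2K_\delta|\le CK_\delta,\qquad K_\delta(z_1,z')\le C\big(1+\varrho(z_1,z_2)/\delta\big)^{\ell/2}K_\delta(z_2,z').
$$
These bounds imply $\delta$-regularity, and also $\|\Delta K_\delta u\|_2\le C\delta^{-2}\|u\|_2$.

Let $Y_l$ be a spherical harmonic of degree $l$. By the Funk–Hecke formula, $K_\delta$ multiplies $e^{in\cdot x}Y_l(v)$ by
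$$\int K_\delta(z,z')\cos\big(n\cdot(x-x')\big)\,\mathcal C_l(v\cdot v')\,dz',$$
where $\mathcal C_l$ is the Gegenbauer polynomial with $\mathcal C_l(1)=1$. We have $|\mathcal C_l|\le1$, and Bernstein's inequality gives $1-\mathcal C_l(\cos\vartheta)\le l^2\vartheta^2/2$. The multiplier is therefore $1+O(\delta^2(|n|^2+l^2))$. Hence $\|u-K_\delta u\|_2\le C\delta^2\|\Delta u\|_2$.

Now take $u=\sqrt a$ and split it as in the definition of $[u]_s$. Since $K_\delta$ is a contraction on $L^2$ and commutes with $\Delta$, we obtain
$$
\|u-K_\delta u\|_2\le C\delta^s[u]_s,\qquad\|\Delta K_\delta u\|_2\le C\delta^{s-2}[u]_s .
$$
The bound on $E$ follows from Lemma 3.3.

For the bound on $J$, let $w_n=\sqrt{R_{2^{-n}\delta}\,a}$ for $n\ge0$. Then
$$
w_n\le\Lambda^nw_0,\qquad\|u-w_n\|_2\le C(1+[u]_s)(2^{-n}\delta)^s .
$$
Where $u\le2w_0$, we have $j(a|w_0^2)\le4(u-w_0)^2$. Where $2\Lambda^nw_0<u\le2\Lambda^{n+1}w_0$, we have $u>2w_n$, and so
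$$
j(a|w_0^2)\le u^2(2\Lambda^{n+1})^{2\theta}\le C\Lambda^{2n\theta}(u-w_n)^2 .
$$
Integrate and sum over $n$. The series converges because $\Lambda^\theta<2^s$. ∎

We now define the comparison function. Let $\sigma^\delta=R_\delta\sigma_s+R_\delta\sigma_a$, and let $F$ solve
$$
DF+\sigma^\delta F=B,\qquad B=R_\delta\Gamma,\qquad\Gamma=(R_\delta\sigma_s)\,\mathcal SF+R_\delta q,\qquad F(0)=R_\delta f_0 . \tag{3.8}
$$
The second regularization, $B=R_\delta\Gamma$, prevents the relative gradients from growing with the number of collisions. By Lemma 3.4 and the hypotheses of the theorem,
$$
\|\sigma-\sigma^\delta\|_2\le C\delta^r,\qquad\sigma^\delta+\delta|\nabla\sigma^\delta|+\delta^2|\nabla^2\sigma^\delta|\le C,\qquad\int\big(|\nabla\sigma^\delta|^4+|\nabla^2\sigma^\delta|^2\big)\le C\delta^{2r-4}. \tag{3.9}
$$

**Lemma 3.5.** *Problem (3.8) has a positive solution on $[0,T]$, which is $C^1$ in $t$ and smooth on $Z$. Uniformly in $t$, the functions $F$ and $B$ are $\delta$-regular, $F\le C$, and $J(\Gamma|B)\le C\delta^{2r}$. Moreover,*
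$$
\sup_{t\le T}E(F)+\int_0^T\!\!\int B(\Theta_F+\Theta_B)\le C\delta^{2r-4}. \tag{3.10}
$$

*Proof.* Let $\Phi_t(x,v)=(x+tv,v)$ and $W_{s,t}=\exp\big(-\int_s^t\sigma^\delta\circ\Phi_{\tau-t}\,d\tau\big)$. The integral form of (3.8) is
$$
F(t)=W_{0,t}\,(R_\delta f_0)\circ\Phi_{-t}+\int_0^tW_{s,t}\,B(s)\circ\Phi_{s-t}\,ds .
$$
Because $\Gamma\ge\delta^4$, the map $F\mapsto B$ is Lipschitz on bounded sets of nonnegative continuous functions. Also, $\|B\|_\infty\le C(1+\|F\|_\infty)$. Picard iteration and Gronwall's inequality give a solution with $0<F\le C$. Its smoothness follows from that of the kernel $K_\delta$.

The functions $R_\delta f_0$ and $B$ are $\delta$-regular by Lemma 3.4. Composition with $\Phi_t$, $|t|\le T$, preserves this property. So does multiplication by $W_{s,t}$, by (3.9). The integral formula then shows that $F$ is $\delta$-regular.

Lemmas 3.3 and 3.4 give $E(\Gamma)\le C(E(F)+\delta^{2r-4})$ and $[\sqrt\Gamma\,]_2^2\le CE(\Gamma)$. Applying Lemma 3.4 to $\Gamma$ with $s=2$, we get
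$$
E(B)+\delta^{-4}J(\Gamma|B)\le C\big(E(F)+\delta^{2r-4}\big). \tag{3.11}
$$

It remains to estimate $E(F)$. Put $p=\nabla F/F$ and $Q=\nabla^2F/F$, and define $p_B$ and $Q_B$ in the same way from $B$. Each commutator $[X_\alpha,D]$ is a combination of the $\partial_{x_i}$ with smooth coefficients. Differentiating (3.8) therefore yields
$$
\begin{aligned}
Dp&=\frac BF(p_B-p)-\nabla\sigma^\delta+O(|p|),\\
DQ&=\frac BF(Q_B-Q)-\nabla^2\sigma^\delta+O\big(|\nabla\sigma^\delta||p|+|p|+|Q|\big).
\end{aligned}
$$
Recall that $\Theta_F=1+|p|^4+|Q|^2$. The terms of $D(F\Theta_F)$ that carry the factor $B$ add up to
$$
B\big(1-3|p|^4-|Q|^2+4|p|^2p\cdot p_B+2Q:Q_B\big)\le-\tfrac12B\Theta_F+CB\Theta_B .
$$
By Young's inequality, the other terms are at most $CF(\Theta_F+|\nabla\sigma^\delta|^4+|\nabla^2\sigma^\delta|^2)$. Integrating and using (3.9) and (3.11), we find
$$
\frac{d}{dt}E(F)+\frac12\int B\Theta_F\le C\big(E(F)+\delta^{2r-4}\big).
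$$
Since $E(F(0))\le C\delta^{2r-4}$, Gronwall's inequality and (3.11) complete the proof. ∎

The ratio $B/F$ can be very large near vacuum, so the dissipation $\int\!\!\int B\Theta_F$ in (3.10) carries more information than the bound on $E(F)$. We need it to control the projection of the gain term. Let $\psi=\log F$, and define
$$
e_0=(I-P)\psi,\qquad e_1=[D,P]\psi,\qquad e_2=\frac FB\,(I-P)\frac BF .
$$

**Lemma 3.6.** *Let $\delta=\kappa/N\le1$ with $\kappa\ge1$. Then, with $C$ independent of $\kappa$,*
$$
|e_0|+|e_1|+|e_2|\le C\kappa^{-2},\qquad\sup_{t\le T}\int F(e_0^2+e_1^2)+\int_0^T\!\!\int B(e_0^2+e_2^2)\le C\delta^{2r}.
$$

*Proof.* Let $\gamma_{v,w}:[0,1]\to\mathbb S^{d-1}$ be the minimal geodesic from $v$ to $w$, which is unique for almost every $w$. Define
$$
\mathcal A_ny(v)=\Big\langle|\Pi(v\cdot w)|\,\big(1+N\varrho(v,w)\big)^{n+2}\int_0^1y(\gamma_{v,w}(s))\,ds\Big\rangle_w .
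$$
This operator is positive and commutes with rotations, and $\mathcal A_n1\le C_n$ by (3.3). For $y\ge0$, it follows that
$$
\langle\mathcal A_ny\rangle\le C_n\langle y\rangle,\qquad(\mathcal A_ny)^2\le C_n\mathcal A_n(y^2). \tag{3.12}
$$

For smooth $y$, expand $y(w)-y(v)$ along $\gamma_{v,w}$. The first-order term is odd under the reflection $w\mapsto2(v\cdot w)v-w$, so its integral against $\Pi(v\cdot w)$ vanishes. Since $P1=1$, this gives
$$|(I-P)y|\le N^{-2}\mathcal A_0|\nabla^2y|.$$
Since $P$ reproduces linear functions, we may replace $\nabla_x\psi(w)$ by $\nabla_x\psi(w)-\nabla_x\psi(v)$ in (3.4). Thus $|e_1|\le N^{-2}\mathcal A_0|\nabla^2\psi|$.

The chain rule gives
$$|\nabla^2\psi|\le2\Theta_F^{1/2},\qquad|\nabla^2(B/F)|\le C\,(B/F)(\Theta_F+\Theta_B)^{1/2}.$$
Along $\gamma_{v,w}$, each of $F$ and $B$ stays within a factor $C(1+N\varrho(v,w))^\ell$ of its value at $v$, because $\delta\ge1/N$. Therefore
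$$
|e_0|+|e_1|\le CN^{-2}\mathcal A_0\big(\Theta_F^{1/2}\big),\qquad|e_2|\le CN^{-2}\mathcal A_{2\ell}\big((\Theta_F+\Theta_B)^{1/2}\big).
$$
The pointwise bound follows from $\Theta_F+\Theta_B\le C\delta^{-4}$.

Now square these inequalities, use (3.12), and move the weights inside by the same comparison along $\gamma_{v,w}$. We obtain
$$
F(e_0^2+e_1^2)\le CN^{-4}\mathcal A_\ell(F\Theta_F),\qquad B(e_0^2+e_2^2)\le CN^{-4}\mathcal A_{3\ell}\big(B(\Theta_F+\Theta_B)\big).
$$
Integrate, and apply (3.12), (3.10) and $N^{-1}\le\delta$. ∎

*Proof of Theorem 2.3.* Fix $\kappa\ge4$ so large that $|e_0|+|e_1|+|e_2|\le1/2$ in Lemma 3.6. Let $N\ge\kappa$ and $\delta=\kappa/N$, and put
$$A=\exp(P\psi)=F\exp(-e_0).$$
We have $D\psi=B/F-\sigma^\delta$, and $\sigma^\delta$ does not depend on $v$. Hence (3.4) gives $DA+\sigma A=\hat B+\omega A$, with
$$
\hat B=B(1-e_2)\exp(-e_0)>0,\qquad\omega=\sigma-\sigma^\delta+e_1 .
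$$
The function $\omega$ is uniformly bounded. By (3.9) and Lemma 3.6,
$$
\sup_{t\le T}\Big[J(A|F)+J(F|A)+\int A(e^{-\omega}-1+\omega)\Big]+\int_0^TJ(B|\hat B)\le C\delta^{2r}. \tag{3.13}
$$

We estimate the remaining terms of (3.2) with Lemma 3.2. At time zero, Lemma 3.4 and (3.13) give
$$
H(f_0|A(0))\le C\big(J(f_0|R_\delta f_0)+J(F(0)|A(0))\big)\le C\delta^{2r}.
$$
For the gain term, Lemmas 3.4 and 3.5 and (3.13) give
$$
\begin{aligned}
H(G[g]\,|\,\hat B)&\le C\big(H(G[g]\,|\,\Gamma)+J(\Gamma|B)+J(B|\hat B)\big)\\
&\le C\big(H(g|F)+\delta^{2r}+J(B|\hat B)\big)\\
&\le C\big(H(g|A)+\delta^{2r}+J(B|\hat B)\big).
\end{aligned}
$$
The first line uses (3.6) twice, the second uses (3.7), and the third uses (3.6) again.

Lemma 3.1, (3.13) and Gronwall's inequality now yield $H(g|A)\le C\delta^{2r}$ for every $N$-admissible $g$. This includes $g=f$. By (3.1) and the triangle inequality, $\mathcal E_N\le C\delta^r\le CN^{-r}$. ∎

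## 4. Examples attaining the rates

The two examples below prove Theorem 2.7. In both, $\sigma=q=0$. We write $(v_1,v_2)=\lambda(\cos\vartheta,\sin\vartheta)$ with $\lambda\ge0$. When $\lambda$ and the other components of $v$ are fixed, an element of $\mathcal P_N$ is a trigonometric polynomial in $\vartheta$ of degree at most $N$.

### 4.1. A quadratic zero

Let $f_0=v_2^2$. Then $f(t)=f_0$ and $\sqrt f=\lambda|\sin\vartheta|$. Consider the circles with $\lambda\ge1/2$, and absorb $\lambda$ into the exponential. Part (i) then follows by integration once we show that
$$
\int_{-\pi}^{\pi}\big(|\sin\vartheta|-e^{\tau(\vartheta)/2}\big)^2\,d\vartheta\ge cN^{-3} \tag{4.1}
$$
for every real trigonometric polynomial $\tau$ of degree at most $N$. The case $g(t,x,\cdot)=0$ is trivial.

We use the trigonometric Remez inequality [5, Theorem 5.1.2]. It states that if a trigonometric polynomial of degree at most $N$ has modulus at most $1$ outside a set of measure $\mu\le\pi/2$ in a period, then its modulus is at most $e^{4N\mu}$ everywhere.

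We may assume that $N\ge8$ and that the integral in (4.1) is at most $N^{-3}$. Let $\Omega$ be the set where
$$|\sin\vartheta|<1/N\qquad\text{or}\qquad\big|e^{\tau/2}-|\sin\vartheta|\big|>\tfrac12|\sin\vartheta| .$$
Chebyshev's inequality gives $|\Omega|\le(2\pi+4)/N\le\pi/2$. Outside $\Omega$, we have $|\tau-L|\le\log8$, where $L=\log(\sin^2\vartheta+N^{-2})$.

Since $|L'|\le N$, Jackson's theorem provides a trigonometric polynomial $\tau_0$ of degree at most $N$ with $\|\tau_0-L\|_\infty\le C$. The Remez inequality, applied to $\tau-\tau_0$, gives $\|\tau-L\|_\infty\le C$. Thus $e^{\tau/2}\ge c_1/N$ everywhere, for an absolute constant $c_1\in(0,1)$. The interval $|\vartheta|\le c_1/(2N)$ then contributes at least $c_1^3/(4N^3)$ to the integral. This proves (4.1).

### 4.2. Perturbations with vanishing moments

Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,1/4]$ and equal to $1$ on $[1/2,1]$. Put
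$$Y_N=\chi(\lambda)\cos((N+1)\vartheta).$$
This function is orthogonal to $\mathcal P_N$. It satisfies $|Y_N|\le1$, $\|Y_N\|_2\ge c$ and $\|Y_N\|_{C^s}\le C_sN^s$. For each datum below, $\mathcal M_Nf_0^N$ is a constant, and hence a classical solution of (2.1). Its Hellinger distance to $f(t)$ does not depend on $t$.

- **Theorem 2.3.** Take $f_0^N=1+\frac12N^{-r}Y_N$. The error is at least $cN^{-r}$. The function $u=\sqrt{f_0^N}$ satisfies $\|u-1\|_2\le N^{-r}$ and $\|\Delta u\|_2\le CN^{2-r}$. Choosing $u_2=1$ for $\delta\ge1/N$, and $u_2=u$ otherwise, gives $[u]_r\le C$.
- **Theorem 2.6.** Take $f_0^N=1+\frac12N^{-s}Y_N$. It is bounded in $C^s$ and is at least $1/2$. The error is at least $cN^{-s}$.
- **Corollary 2.5, $C^s$ data.** Take $f_0^N=N^{-s}(1+\frac12Y_N)$. It is bounded in $C^s$, and the error is at least $cN^{-s/2}$.
- **Corollary 2.5, $BV$ data.** Take $f_0^N=1+\frac12\zeta(Nx_1)Y_N$ for $x_1\in(-\pi,\pi]$, where $\zeta$ is a nonzero smooth function supported in $[-1,1]$ with $0\le\zeta\le1$. The gradient is $O(N)$ on a set of measure $O(1/N)$ and vanishes elsewhere. The error is at least $cN^{-1/2}$.

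This proves part (ii). ∎

## 5. Conclusions

The $M_N$ approximation of the radiative transfer equation converges for all initial data of finite entropy in bounded media. Its optimal worst-case order is $1/2$ for bounded data of bounded variation and $3/2$ for smooth data that may vanish. For smooth positive data it converges faster than any power of $1/N$.

We do not prove that (2.1) has global entropy solutions. The estimates apply to any such solution, and they apply unconditionally to the transport–projection scheme. Inflow boundaries, the Bose–Einstein entropy, and estimates uniform in the diffusion limit are not covered here.

## Appendix A. Proof of Lemma 2.4

Write $\Delta_h^2u(y)=u(y+h)-2u(y)+u(y-h)$. For $0<r<2$, the $B^r_{2,\infty}(Z)$ norm can be computed with a smooth partition of unity $\{\chi_i\}$ and second differences along the coordinate axes of local charts [22]. More precisely, it is controlled by $\|u\|_2$ and the quantities $\sup_{0<h\le1}h^{-r}\|\Delta_h^2(\chi_iu)\|_2$. Since $\chi_i\sqrt a=\sqrt{\chi_i^2a}$, it suffices to treat a compactly supported function on Euclidean space.

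For $BV$ functions, the claim follows from $|\sqrt a-\sqrt b|^2\le|a-b|$ and the $L^1$ translation estimate. For $C^s$ functions, Fubini's theorem reduces the problem to one variable. We first prove the following statement.

*If $a\in C^3(\mathbb R)$ is nonnegative, satisfies $|a'''|\le1$, and is constant outside an interval of length $L$, then*
$$
\int_{\mathbb R}|\Delta_h^2\sqrt a|^2\le C(L+1)h^3\qquad(0<h\le1). \tag{A.1}
$$

### A.1. First step: a pointwise bound

Put $m=|a''|+a^{1/3}+h$. We begin with an inequality of Glaeser type; see [12, 21] for related estimates. Nonnegativity and Taylor's formula give
$$|a'|\le \frac at+\frac{|a''|t}{2}+\frac{t^2}{6}\qquad(t>0).$$
If $a>0$, choose $t=\sqrt{a/m}\le m$ to obtain $|a'|\le2\sqrt{am}$. This also holds where $a=0$.

With $a$ and $m$ on the right-hand sides evaluated at $y$, it follows for $|t|\le h$ that
$$
|a(y+t)-a(y)|\le2h\sqrt{am}+h^2m,\qquad|a'(y+t)|\le2\sqrt{am}+hm,\qquad|a''(y+t)|\le m .
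$$
If $a\ge64h^2m$ at $y$, then $a(y+t)\ge a(y)/2$, and so $|(\sqrt a)''(y+t)|\le Cm/\sqrt a$. Otherwise, $a(y+t)\le Ch^2m$. In both cases,
$$
|\Delta_h^2\sqrt a|^2\le Ch^4\frac{m^2}{a+h^2m}. \tag{A.2}
$$

### A.2. Second step: integration

Let $S=\{|a''|>10(a^{1/3}+h)\}$. Outside $S$,
$$\frac{m^2}{a+h^2m}\le C\,\frac{a^{2/3}+h^2}{a+h^3}\le \frac Ch.$$
Since $\Delta_h^2\sqrt a$ vanishes outside an interval of length $L+2$, this region contributes at most $C(L+1)h^3$ to (A.1).

Let $y\in S$ and $\mu=|a''(y)|$. Then $a''(y)>0$, since otherwise
$$a(y+\mu)+a(y-\mu)\le2a(y)-\tfrac23\mu^3<0.$$
Let $I_y=[y-\mu/10,y+\mu/10]$, and let $5I_y$ be the concentric interval five times as long. On $5I_y$, we have $\mu/2\le a''\le3\mu/2$. If $y_0$ minimizes $a$ on $5I_y$, convexity gives $a(t)\ge\mu(t-y_0)^2/4$ there. On $S\cap5I_y$, we also have $\mu/2\le m\le2\mu$. Therefore
$$
\int_{S\cap5I_y}\frac{m^2}{a+h^2m}\le C\mu\int_{\mathbb R}\frac{dt}{(t-y_0)^2+h^2}\le\frac{C|I_y|}{h}.
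$$
By Vitali's covering lemma, $S$ is covered by intervals $5I_y$ for which the $I_y$ are disjoint. These $I_y$ lie in $\{a''>0\}$, so their total length is at most $L$. Together with (A.2), this proves (A.1).

### A.3. Third step: Hölder data

Let $a\in C^s(\mathbb R)$ be nonnegative and compactly supported, with $0<s\le3$. Convolve $a$ at scale $h$ with a smooth compactly supported kernel of integral one whose first and second moments vanish. Then add a sufficiently large multiple of $h^s$. The result $\tilde a$ is nonnegative, is constant outside a fixed interval, and satisfies
$$
\|a-\tilde a\|_\infty\le Ch^s,\qquad\|\tilde a'''\|_\infty\le Ch^{s-3}.
$$
Applying (A.1) to a multiple of $\tilde a$ gives $\int|\Delta_h^2\sqrt{\tilde a}|^2\le Ch^s$. Finally, $|\sqrt a-\sqrt{\tilde a}|^2\le Ch^s$, and $\Delta_h^2\sqrt a$ is supported in a fixed interval. Hence $\int|\Delta_h^2\sqrt a|^2\le Ch^s$, as required. ∎
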